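\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{An elementary proof of essential self-adjointness\\
for semi-bounded magnetic Schr\"odinger operators\\
on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shubin's theorem that a semi-bounded magnetic
Schr\"odinger operator with a singular scalar potential on a complete
Riemannian manifold is essentially self-adjoint.

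The proof constructs smooth compactly supported approximate solutions of
$Hf=h$, using the classical maximum principle and a bounded potential barrier.
It involves no distributions and no study of the maximal operator.
\end{abstract}

\section{Introduction}\label{S:intro}

Throughout the paper $(M,g)$ is a connected $n$-dimensional Riemannian manifold
without boundary, and $d\mu$ is a measure on $M$ with a smooth positive density.
No relation between $g$ and $d\mu$ is assumed. We write
$\langle\alpha,\beta\rangle=g^{jk}\alpha_j\beta_k$ and
$|\alpha|^2=\langle\alpha,\bar\alpha\rangle$ for complex 1-forms. The symbols
$(\cdot,\cdot)$, $\|\cdot\|$ and ${}^*$ stand for the $L^2$ inner product,
norm and formal adjoint defined by $g$ and $d\mu$. We put $\Delta=-d^*d$.

A real 1-form $A$ of class $C^1$ and a real function $V\in L^2_{loc}(M)$
determine the \textit{magnetic Schr\"odinger operator}
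\[
H=H_{A,V}=d_A^*d_A+V,\qquad d_Af=df+ifA,
\]
which is symmetric on $C_c^\infty(M)$. It is called \textit{semi-bounded below}
if $(Hf,f)\ge -C\|f\|^2$ for some constant $C$ and all $f\in C_c^\infty(M)$.
The singularities of $V$ are restricted as follows.

\medskip\noindent
$(H)$\quad $V=V_++V_-$ with $0\le V_+\in L^2_{loc}(M)$ and
$0\ge V_-\in L^p_{loc}(M)$. Here $p=2$ for $n\le3$, \ $2<p<\infty$ for $n=4$,
and $p=n/2$ for $n\ge5$.

\medskip
Our purpose is to give a simple proof of the main result of M.~Shubin
\cite{Shubin}.

\begin{theorem}\label{T:main}
Suppose that $(M,g)$ is complete, $A$ is of class $C^1$, and $(H)$ holds.
If $H_{A,V}$ is semi-bounded below on $C_c^\infty(M)$, then it is essentially
self-adjoint on this domain.
\end{theorem}

\textbf{Remark 1.} In $\mathbb R^n$ results of this kind go back to
A.Ya.~Povzner \cite{Povzner} and E.~Wienholtz \cite{Wienholtz}, and for singular
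potentials to C.~Simader \cite{Simader} and H.~Brezis \cite{Brezis}.
The closest work on manifolds, besides \cite{Shubin}, is that of M.~Braverman,
O.~Milatovic and M.~Shubin \cite[Theorem 2.13]{BMS}, who supply further details
in the singular case, and of O.~Milatovic \cite{Milatovic}.

For singular $V$ these proofs examine an $L^2$ solution $u$ of $Hu=0$.
One first obtains a local self-adjointness theorem from Kato's distributional
inequality \cite{Kato} and a perturbation argument. From this one deduces that
$u\in W^{1,2}_{loc}$, justifies the integration by parts of Wienholtz for such
$u$, and finally inserts cut-off functions with small gradients. A second
method combines a local theorem with finite propagation speed for the wave
equation; see P.~Chernoff \cite{Chernoff} and, for negative parts of Kato type,
\cite{GK,GP}.

\medskip
\textbf{Remark 2.} We show directly that $H$ has dense range when $H\ge1$.
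Only smooth and Lipschitz functions are ever differentiated, and the analytic
input consists of the Sobolev inequalities and the Dirichlet problem with
smooth data. There are two steps.

On a relatively compact set we smooth the coefficients and solve the
Dirichlet problem. By the maximum principle all the solutions have one bounded
majorant, which controls the errors due to $A$, $V_+$ and $V_-$ at once.

To pass to $M$ we add a bounded barrier $P$ and solve $(H+P)f\approx h$ on a
large set. A single weighted estimate shows that $Pf$ is small, and that behind
the barrier $f$ is so small that \textit{any} fixed cut-off function may be used.
This replaces the regularity theorem for $u$, the integration by parts for
non-smooth $u$, and the construction of special cut-off functions.

\medskip
\textbf{Remark 3.} Several ingredients are borrowed. The division into a local
and a global step is that of \cite{Simader,Brezis}. Lemma \ref{L:max} is the
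smooth case of the diamagnetic inequality, and its proof contains the pointwise
computation underlying \cite{Kato}. The use of $L^\infty$ bounds to handle
$V_+\in L^2$ is familiar from B.~Simon \cite{Simon} and from H.~Leinfelder and
C.~Simader \cite{LS}. Identity \eqref{E:weight} is the one used by Wienholtz and
by S.~Agmon \cite{Agmon}. Inverse-square barriers, auxiliary potentials and
Agmon weights are standard in the study of self-adjointness on incomplete spaces;
see A.G.~Brusentsev \cite{Brusentsev}, G.~Nenciu and I.~Nenciu \cite{NN}, and
D.~Prandi, L.~Rizzi and M.~Seri \cite{PRS}. What we have not found elsewhere is
the use of a truncated barrier to construct approximate solutions, and so to
avoid the maximal operator altogether.

\section{Algebraic preliminaries}\label{S:alg}

If $d\mu=\rho\,dx$ in local coordinates, then
$d^*\alpha=-\rho^{-1}\partial_j(\rho g^{jk}\alpha_k)$. In particular
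$\Delta v\le0$ at a local maximum of a smooth real function $v$. Since
$d_A^*\alpha=d^*\alpha-i\langle A,\alpha\rangle$, the product rule gives
\begin{align}
H_{A,V}f&=-\Delta f-2i\langle A,df\rangle+(i\,d^*A+|A|^2+V)f,\label{E:explicit}\\
H_{A,V}(\chi f)&=\chi H_{A,V}f-2\langle d\chi,d_Af\rangle-f\Delta\chi
\label{E:product}
\end{align}
for smooth $f$ and $\chi$. For smooth real $\theta$ we have
$d_Ae^{i\theta}=e^{i\theta}d_{A+d\theta}$, and therefore
\begin{equation}\label{E:gauge}
e^{-i\theta}H_{A,V}\,e^{i\theta}=H_{A+d\theta,V}.
\end{equation}
Finally, if $f$ is smooth and $\om$ is real and Lipschitz, then almost everywhere
\begin{equation}\label{E:weight}
\Re\big\langle d_Af,\overline{d_A(\om^2f)}\big\rangle
=|d_A(\om f)|^2-|d\om|^2|f|^2,
\end{equation}
because each side equals
$\om^2|d_Af|^2+2\om\Re\langle d_Af,\bar f\,d\om\rangle$.

\section{Preliminaries on the Dirichlet problem}\label{S:Dir}

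Let $\Om\subset M$ be a relatively compact open set with smooth, possibly empty,
boundary. Put
\[
\cD=\{f\in C^\infty(\bar\Om):\ f|_{\partial\Om}=0\},
\]
and let $\Lip_0(\Om)$ consist of the Lipschitz functions on $M$ which vanish
outside $\Om$. Extension by zero embeds $\cD$ in $\Lip_0(\Om)$. For $f\in\cD$
the function $Hf$ is computed in $\Om$, and all norms are taken over $\Om$.
Green's formula reads
\begin{equation}\label{E:Green}
(Hf,w)=(d_Af,d_Aw)+(Vf,w),\qquad f\in\cD,\ w\in\Lip_0(\Om).
\end{equation}
For compactly supported Lipschitz $w$ we write
$Q(w)=\|d_Aw\|^2+\int V|w|^2d\mu$.

We take two textbook facts for granted.

\medskip\noindent
$(E)$\quad If $A$ and $U\ge1$ are real and smooth on $\bar\Om$, then
$H_{A,U}:\cD\to C^\infty(\bar\Om)$ is bijective. Also
$\|\psi\|_{W^{2,2}}\le C\|(1-\Delta)\psi\|$ for $\psi\in\cD$.
(See e.g.\ \cite[Ch.~5, \S1]{Taylor}.)

\medskip\noindent
$(S)$\quad For $p$ as in $(H)$ there are continuous Sobolev embeddings
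$W^{2,2}(\Om)\subset L^{2p/(p-2)}(\Om)$ and
$W^{1,2}(\Om)\subset L^{2p/(p-1)}(\Om)$. The first target is $L^\infty(\Om)$ if
$p=2$. (See e.g.\ \cite[Theorem 5.4]{Adams}.)

\begin{lemma}\label{L:split}
If $V$ satisfies $(H)$, then there are a number $\lambda\ge1$ and a
decomposition $V+\lambda=U-W$ on $\Om$, with $1\le U\in L^2(\Om)$, such that
\begin{align}
\|W\psi\|&\le\tfrac14\|(1-\Delta)\psi\|, &&\psi\in\cD,\label{E:op}\\
\|d_Aw\|^2&\le2Q(w)+2\lambda\|w\|^2, &&w\in\Lip_0(\Om).\label{E:form}
\end{align}
\end{lemma}

\textbf{Proof.} Take $U=\max(V+\lambda,1)$, so that $W=\max(1-\lambda-V,0)$.
Then $0\le W\le|V_-|$, and $\|W\|_{L^p}\to0$ as $\lambda\to\infty$ by dominated
convergence. H\"older's inequality, $(S)$, $(E)$ and the boundedness of $A$ on
$\Om$ give
\[
\|W\psi\|\le C\|W\|_{L^p}\|(1-\Delta)\psi\|,\qquad
(Ww,w)\le C\|W\|_{L^p}\big(\|d_Aw\|^2+\|w\|^2\big),
\]
with $C$ independent of $\lambda$. Choose $\lambda$ so that
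$C\|W\|_{L^p}\le1/4$. Then \eqref{E:op} holds, and
$Q(w)+\lambda\|w\|^2\ge\|d_Aw\|^2+\|w\|^2-(Ww,w)\ge\frac12\|d_Aw\|^2$.
$\square$

\begin{lemma}\label{L:max}
Let $A$ and $U\ge1$ be real and smooth on $\bar\Om$. If $f,\psi\in\cD$, $\psi$
is real, and $|H_{A,U}f|\le(1-\Delta)\psi$ in $\Om$, then $|f|\le\psi$.
\end{lemma}

\textbf{Proof.} We have $\psi\ge0$, since $(1-\Delta)\psi$ would be negative at
a negative minimum. Suppose that $|f|-\psi$ has a positive maximum at $x$. Then
$x\in\Om$ and $f(x)\ne0$, so near $x$ we can write $f=e^{i\theta}|f|$ with
$\theta$ and $|f|$ smooth and real. By \eqref{E:gauge} and \eqref{E:explicit},
\[
(1-\Delta)\psi\ge\Re\big(e^{-i\theta}H_{A,U}f\big)
=-\Delta|f|+\big(|A+d\theta|^2+U\big)|f|\ge(1-\Delta)|f|.
\]
Thus $(1-\Delta)(|f|-\psi)\le0$ at $x$, which is impossible at a positive
maximum. $\square$

\section{Proof of Theorem \ref{T:main}}\label{S:main}

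\subsection{Relatively compact sets}\label{SS:local}

\begin{proposition}\label{P:local}
Let $\Om$ be as in Sect.~\ref{S:Dir}, let $A$ be of class $C^1$, and let $V$
satisfy $(H)$. If $(Hf,f)\ge\|f\|^2$ for all $f\in\cD$, then $H\cD$ is dense in
$L^2(\Om)$.
\end{proposition}

\textbf{Proof.} 1. Take $\lambda,U,W$ from Lemma \ref{L:split}. We first show
that $(H+\lambda)\cD$ is dense.

Let $0\ne h\in C_c^\infty(\Om)$. Use $(E)$ to find a real $\psi\in\cD$ with
$(1-\Delta)\psi=(|h|^2+c)^{1/2}$, where the constant $c>0$ is so small that
$\|(1-\Delta)\psi\|\le2\|h\|$. Choose real $A_k$ and $U_k\ge1$, smooth on
$\bar\Om$, with $A_k\to A$ in $C^1(\bar\Om)$ and $U_k\to U$ in $L^2(\Om)$.
Again by $(E)$, there are $f_k\in\cD$ such that
\[
H_{A_k,U_k}f_k=h.
\]
Lemma \ref{L:max} gives $|f_k|\le\psi$, so the $f_k$ are uniformly bounded.
Moreover $\|d_{A_k}f_k\|^2\le(h,f_k)\le\|h\|\,\|\psi\|$, so the norms $\|df_k\|$
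are bounded. By \eqref{E:explicit} the functions $R_k=H_{A,U}f_k-h$ are
\begin{equation}\label{E:error}
R_k=-2i\langle A-A_k,df_k\rangle
+\big(i\,d^*(A-A_k)+|A|^2-|A_k|^2+U-U_k\big)f_k,
\end{equation}
and hence $\|R_k\|\to0$. Now $(H+\lambda)f_k-h=R_k-Wf_k$, and
$\|Wf_k\|\le\|W\psi\|\le\frac12\|h\|$ by \eqref{E:op}. Therefore
\[
\dist\big(h,(H+\lambda)\cD\big)\le\tfrac12\|h\|.
\]
By continuity this holds for every $h\in L^2(\Om)$. If $h$ is orthogonal to
$(H+\lambda)\cD$, then the left side equals $\|h\|$, so $h=0$.

\medskip
2. Let $u\in L^2(\Om)$ be orthogonal to $H\cD$. By part 1 there are $v_j\in\cD$
with $(H+\lambda)v_j\to u$. The lower bound on $H$ gives
$(1+\lambda)\|v_j\|\le\|(H+\lambda)v_j\|$. Consequently
\[
\|u\|^2=\lim_{j\to\infty}\big((H+\lambda)v_j,u\big)
=\lim_{j\to\infty}\lambda(v_j,u)\le\frac{\lambda}{1+\lambda}\|u\|^2,
\]
and $u=0$. $\square$

\subsection{Complete manifolds}\label{SS:global}

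\textbf{Proof of Theorem \ref{T:main}.} 1. After adding a constant to $V$ we
have $H\ge1$ on $C_c^\infty(M)$. Then
\begin{equation}\label{E:lower}
Q(w)\ge\|w\|^2
\end{equation}
for every compactly supported Lipschitz function $w$. Indeed, mollification in
charts approximates $w$, uniformly and in $W^{1,2}$, by smooth functions
supported in a fixed compact set, and $Q$ passes to the limit.

A densely defined symmetric operator which is $\ge1$ and has dense range is
essentially self-adjoint \cite[Theorem X.26]{RS}. So it suffices, given
$h\in C_c^\infty(M)$ with $\|h\|=1$ and $0<\eps<1$, to find a function in
$HC_c^\infty(M)$ within distance $6\eps$ of $h$.

Put $r(x)=\dist(x,\supp h)$. As $M$ is complete, the set $B=\{r\le1/\eps\}$ is
compact. Fix a relatively compact open set $\Om\supset B$ with smooth boundary
(a regular superlevel set of a bump function will do). Fix any
$\chi\in C_c^\infty(\Om)$ with $0\le\chi\le1$ and $\chi=1$ near $B$, and let
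$\lambda$ be given by Lemma \ref{L:split} for $V$ and $\Om$.

\medskip
2. For $0<\delta<1$ define a Lipschitz weight and a bounded barrier by
\[
\om=\frac1{\max(1-\eps r,\,\delta)},\qquad P=2\eps^2\om^2.
\]
Then $1\le\om\le1/\delta$, and
\[
\om=1\ \text{ on }\supp h,\qquad \om=1/\delta\ \text{ outside }B,\qquad
|d\om|\le\eps\om^2\ \text{ a.e.}
\]
The potential $V+P$ satisfies $(H)$, and $H+P\ge1$ on $\cD$ by \eqref{E:Green}
and \eqref{E:lower}. Proposition \ref{P:local} thus provides $f\in\cD$ with
\[
(H+P)f=h+e\ \text{ in }\Om,\qquad\|e\|\le\eps\delta.
\]
Multiply this equation by $\om^2\bar f$, integrate, and take real parts.
We have $P\om^2-|d\om|^2\ge\eps^2\om^4$ and $\|\om(h+e)\|\le1+\eps\le2$, so
\eqref{E:Green} and \eqref{E:weight} give
\[
Q(\om f)+\eps^2\|\om^2f\|^2\le\Re(h+e,\om^2f)\le2\|\om f\|.
\]
By \eqref{E:lower} the left side is at least $\|\om f\|^2$. Hence
$\|\om f\|\le2$, and the left side is at most $4$. Together with \eqref{E:form}
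this yields
\begin{equation}\label{E:bounds}
\|Pf\|\le4\eps,\qquad\|\om f\|\le2,\qquad\|d_A(\om f)\|^2\le8+8\lambda.
\end{equation}

\medskip
3. The function $\chi f$ belongs to $C_c^\infty(M)$. Since $\chi h=h$,
formula \eqref{E:product} gives
\[
H(\chi f)-h=\chi e-\chi Pf-\big(2\langle d\chi,d_Af\rangle+f\Delta\chi\big).
\]
The expression in parentheses is supported in the open set $\Om\setminus B$,
where $f=\delta\,\om f$ and $d_Af=\delta\,d_A(\om f)$. By \eqref{E:bounds} its
norm is at most $C\delta$, where $C$ depends only on $\chi$ and $\lambda$.
These were fixed before $\delta$, so we may take $\delta$ with $C\delta\le\eps$.
Then
\[
\|H(\chi f)-h\|\le\eps\delta+4\eps+C\delta\le6\eps. \qquad\square
\]

\section{Further comments}\label{S:comments}

\textbf{1.} In \cite{Shubin} a locally Lipschitz $A$ is admitted when $V$ is
locally bounded. The proof above admits it for every $V$ satisfying $(H)$.
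Indeed, to conclude from \eqref{E:error} that $\|R_k\|\to0$ we only need
$A_k\to A$ uniformly and $d^*A_k\to d^*A$ in $L^2(\Om)$, and mollification
provides this.

\bigskip
\textbf{2.} With one more standard inequality, Theorem \ref{T:main} extends to
the vector potentials of Leinfelder and Simader, namely $A\in L^4_{loc}$ with
$d^*A\in L^2_{loc}$. Here $H$ is defined by \eqref{E:explicit}. Using a partition
of unity and mollifying the components $\rho g^{jl}A_l$, we get smooth $A_k$
with $A_k\to A$ in $L^4(\Om)$ and $d^*A_k\to d^*A$ in $L^2(\Om)$. Formula
\eqref{E:Green} follows by passing to the limit. In Lemma \ref{L:split} we apply
$(S)$ to $|w|$ and use $\big|d|w|\big|\le|d_Aw|$ in place of the boundedness
of $A$.

It remains to bound $\|df_k\|_{L^4}$ in \eqref{E:error}. As in \cite{LS}, we use
the Gagliardo--Nirenberg inequality
$\|df\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_{W^{2,2}}$ on $\Om$ \cite{Nirenberg}.
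The equation for $f_k$, the bound $|f_k|\le\psi$ and $(E)$ give
\[
\|f_k\|_{W^{2,2}}\le C\big(1+\|df_k\|_{L^4}\big)
\le C'\big(1+\|f_k\|_{W^{2,2}}^{1/2}\big)
\]
with constants independent of $k$. So $\|df_k\|_{L^4}$ is bounded and
$\|R_k\|\to0$. The rest of the proof is unchanged.

\end{document}
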